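\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\def\pa{\partial}
\newcommand{\nabb}{\mbox{$\nabla \mkern-13mu /$\,}}
\newcommand{\ns}{\mathring{\nabla}}
\newcommand{\ls}{\mathring{\Delta}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{A note on a sum of squares identity for the wave equation
on a Schwarzschild background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dafermos and Rodnianski proved an integrated decay estimate for solutions of
$\Box_g\phi=0$ on a Schwarzschild exterior by constructing, without spherical
harmonics, a current whose divergence has nonnegative integral on each sphere.
We give a short proof of their estimate. It rests on an explicit current,
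depending only on the $1$-jet of $\phi$, whose divergence is pointwise a sum of
four squares. The red-shift vector field is not needed.
\end{abstract}

In~\cite{note}, Dafermos and Rodnianski considered the equation
\begin{equation}\label{wave}
\Box_g\phi=0
\end{equation}
outside a Schwarzschild black hole of mass $M$. They bounded a weighted spacetime
integral of derivatives of $\phi$ by the initial energies of $\phi$ and of its
angular derivatives. Estimates of this kind go back to~\cite{bso,bst,red} and are
the starting point for proofs of decay by energy methods. They come from
multipliers $f\pa_{r^*}$, where $f$ increases and changes sign at the photon sphere
$r=3M$. Such an $f$ gives the first order terms of the divergence the right sign.
The difficulty lies in the zeroth order term.

This difficulty has been met in several ways. In~\cite{note}, $f$ is an arctangent
depending on a large parameter, a second current is tuned to it, and the sign is
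checked region by region. Marzuola, Metcalfe, Tataru and Tohaneanu~\cite{mmtt}
avoid commutation, using a multiplier which is corrected near the horizon by the
red-shift; see~\cite{stogin,hk} for related constructions. Andersson and
Blue~\cite{ab} use a multiple of $f=1-3M/r$, together with a Hardy inequality
proved by means of hypergeometric functions. The shortest proof known to us is due
to Holzegel, Mavrogiannis and Velozo Ruiz~\cite{hmv}. They take
$f=(1-3M/r)\sqrt{1+6M/r}$, treat the spherical mean separately, and reduce the
problem to the positivity of two polynomials, of degrees six and seven.

In this note we observe that one extra term in the current of $f=1-3M/r$ makes the
sign evident. With $\psi=r\phi$ and $w=(r-2M)/r^3$, the divergence becomes
\[
Mw\left(4(\pa_{r^*}\psi)^2+2\Big(\pa_{r^*}\psi-\frac fr\psi\Big)^2+w\psi^2\right)
+\frac{2w}{r}f^2|\ns\psi|^2 ,
\]
where $\ns$ is the gradient on the unit sphere. See Proposition~\ref{squares}. The
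identity holds at every point and for every solution, and it is checked by adding
two lines. There is no parameter to choose and no splitting off of the spherical
mean.

Theorem~\ref{main} of Section~\ref{estsec} then gives the main estimate
of~\cite{note}, with all its weights and without its red-shift error term. The
constant in that estimate has to depend on the region when the region lies entirely
very close to the horizon. This is not made explicit in~\cite{note}; see
Section~\ref{comments}.

The vector field is that of~\cite{ab}. Encoding a Hardy inequality as a zeroth order
term in a current is a standard device, used for instance in~\cite{mmtt,gks,hmv}. As
in~\cite{hmv}, we work with $r\phi$ and compare boundary terms with the
$\pa_t$-energy. The use of angular momentum operators and of the auxiliary
multipliers $r^{-2}\pa_{r^*}$, $r^{-3}\pa_{r^*}$ follows~\cite{note}. What appears
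to be new is the particular zeroth order term and the identity it produces. No
estimate from these papers is assumed below.

\section{Templates for currents}

On the domain of outer communications $\mathcal D=\{r>2M\}$, put
\[
\mu=\frac{2M}r,\qquad w=\frac{1-\mu}{r^2},\qquad
r^*=r-3M+2M\ln\frac{r-2M}{M}.
\]
The metric is $g=(1-\mu)(-dt^2+dr^{*2})+r^2d\sigma_{\mathbb S^2}$, with volume form
$r^4w\,dt\,dr^*dA_{\mathbb S^2}$, and the photon sphere is $r^*=0$. A prime denotes
$\pa_{r^*}$. We write $\ns$, $\ls$ for the connection and Laplacian of the unit
sphere, and $\nabb$ for the connection of the sphere of radius $r$, so that
$|\nabb^j\phi|=r^{-j}|\ns^j\phi|$. The constants implicit in $\lesssim$ depend only
on $M$. Solutions are taken to be smooth; the estimates extend to locally $H^2$
data by density.

In terms of $\phi$ and of $\psi=r\phi$, equation \eqref{wave} reads
\begin{align}
\pa_t^2\phi-\phi''-2rw\phi'-w\ls\phi&=0,\label{phieq}\\
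\pa_t^2\psi-\psi''-w\ls\psi+\mu w\psi&=0.\label{psieq}
\end{align}
We say that a pair $(P,Q)$ is a \emph{current with divergence} $K$ if
$\pa_tP+Q'-K$ is a divergence on each sphere. (These spherical terms are the angular
components of the current, and never contribute to the integrals below.) We use
three standard templates, each of which is verified by the product rule.

Multiplying \eqref{phieq} by $2r^2\pa_t\phi$ gives the energy current of $T=\pa_t$:
\[
P^T=r^2\big((\pa_t\phi)^2+(\phi')^2+w|\ns\phi|^2\big),\qquad
Q^T=-2r^2\phi'\pa_t\phi,\qquad K^T=0.
\]
Multiplying \eqref{phieq} by $-2k\phi'$, for a $C^1$ function $k(r^*)$, gives
\begin{gather}
P^k=-2k\phi'\pa_t\phi,\qquad
Q^k=k\big((\pa_t\phi)^2+(\phi')^2-w|\ns\phi|^2\big),\notag\\
K^k=k'\big((\pa_t\phi)^2+(\phi')^2\big)-4rwk(\phi')^2-(kw)'|\ns\phi|^2.\label{Kk}
\end{gather}
Multiplying \eqref{psieq} by $-(2f\psi'+f'\psi)$, for a smooth function $f(r^*)$,
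gives
\begin{gather}
P^0=-(2f\psi'+f'\psi)\pa_t\psi,\notag\\
Q^0=f\big((\pa_t\psi)^2+(\psi')^2-w|\ns\psi|^2-\mu w\psi^2\big)+f'\psi\psi',\notag\\
K^0=2f'(\psi')^2+f''\psi\psi'-f(\mu w)'\psi^2-fw'|\ns\psi|^2.\label{K0}
\end{gather}

\section{The choice of current}

From now on $f=1-3M/r$. The current is
\[
P=P^0,\qquad Q=Q^0+\frac Mr fw\psi^2,\qquad K=K^0+\Big(\frac Mr fw\psi^2\Big)'.
\]
The reason for working with $1/r$, $f$ and $w$ is that their derivatives are again
monomials in these three functions:
\begin{equation}\label{rules}
(1/r)'=-w,\qquad f'=3Mw,\qquad w'=-2fw/r.
\end{equation}

\section{Nonnegativity}

\begin{proposition}\label{squares}
For every solution $\phi$ of \eqref{wave}, we have pointwise
\[
K=Mw\left(4(\psi')^2+2\Big(\psi'-\frac fr\psi\Big)^2+w\psi^2\right)
+\frac{2w}{r}f^2|\ns\psi|^2 .
\]
\end{proposition}

\begin{proof}
By \eqref{K0} and \eqref{rules},
\begin{align*}
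K^0&=Mw\left(6(\psi')^2-\frac{6f}{r}\psi\psi'
 +\Big(2fw+\frac{4f^2}{r^2}\Big)\psi^2\right)+\frac{2w}{r}f^2|\ns\psi|^2,\\
\Big(\frac Mr fw\psi^2\Big)'&=Mw\left(\frac{2f}{r}\psi\psi'
 +\Big(-fw+\frac{3M}{r}w-\frac{2f^2}{r^2}\Big)\psi^2\right).
\end{align*}
Add the two lines and use $f+3M/r=1$. The factor multiplying $Mw$ is
\[
6(\psi')^2-\frac{4f}{r}\psi\psi'+\frac{2f^2}{r^2}\psi^2+w\psi^2
=4(\psi')^2+2\Big(\psi'-\frac fr\psi\Big)^2+w\psi^2.\qedhere
\]
\end{proof}

\section{What the divergence controls}

Let $\Omega_i=(x\times\ns)_i$, $x\in\mathbb S^2\subset\mathbb R^3$, be the angular
momentum operators. Then
\[
\Phi=(\Omega_1\phi,\Omega_2\phi,\Omega_3\phi)=x\times\ns\phi
\]
is an $\mathbb R^3$-valued solution of \eqref{wave}. Its currents are defined by
summing over components. The derivative of $\Phi$ along a vector $e$ tangent to
$\mathbb S^2$ is $e\times\ns\phi+x\times\ns_e\ns\phi$. The first term is normal to
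the sphere and the second is tangent, so
\begin{equation}\label{sphere}
|\Phi|^2=|\ns\phi|^2,\qquad |\ns\Phi|^2=|\ns^2\phi|^2+|\Phi|^2.
\end{equation}

\begin{proposition}\label{control}
Pointwise, $K(\Phi)\ge rw\big(f^2|\ns\Phi|^2+\frac1{10}|\Phi|^2\big)$.
\end{proposition}

\begin{proof}
Keep only the last two squares of Proposition~\ref{squares}. Since
$|\ns\Phi|\ge|\Phi|$, they give
\[
K(\Phi)\ge rwf^2|\ns\Phi|^2+rw\Big(f^2+\frac Mr(1-\mu)\Big)|\Phi|^2 .
\]
With $y=M/r$, the last bracket equals $1-5y+7y^2\ge\frac3{28}$.
\end{proof}

\section{Boundary terms}

Given $t_1<t_2$ and $r_1^*\le r_2^*$, let $\cR$ be the trapezoid
\[
t_1\le t\le t_2,\qquad r_1^*-(t_2-t)\le r^*\le r_2^*+(t_2-t).
\]
Let $\cS_1$, $\cS_2$ be its boundaries at $t=t_1$, $t=t_2$, and let $\cF_1$, $\cF_2$
be its null boundaries, on which $t-r^*$ and $t+r^*$ respectively are constant.
Unless another measure is displayed, we integrate with respect to
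$dt\,dr^*dA_{\mathbb S^2}$ on $\cR$, $dr^*dA_{\mathbb S^2}$ on $\cS_i$, and
$dt\,dA_{\mathbb S^2}$ on $\cF_i$. For any $C^1$ pair $(p,q)$,
\begin{equation}\label{stokes}
\int_\cR(\pa_tp+q')=\int_{\cS_2}p+\int_{\cF_1}(p-q)+\int_{\cF_2}(p+q)-\int_{\cS_1}p .
\end{equation}
Define the initial energy
\[
E(\phi)=\int_{\cS_1}P^T(\phi)=2\int_{\cS_1}J^T_\mu(\phi)n^\mu\,d\mathrm{Vol}_{\cS_1}.
\]
Here $n$ is the future unit normal, and
$J^V_\mu(\phi)=\big(\pa_\mu\phi\,\pa_\nu\phi
-\frac12g_{\mu\nu}\pa^\alpha\phi\,\pa_\alpha\phi\big)V^\nu$ for a vector field $V$.

\begin{proposition}\label{boundary}
For every trapezoid $\cR$ and every solution $\phi$,
\[
\Big|\int_\cR K^k(\phi)\Big|\lesssim \sup|k|\;E(\phi),\qquad
\int_\cR K(\Phi)\lesssim E(\Phi).
\]
\end{proposition}

\begin{proof}
The null energy fluxes
\[
e_\pm=P^T\pm Q^T=r^2\big((\pa_t\phi\mp\phi')^2+w|\ns\phi|^2\big)
\]
are nonnegative. By \eqref{stokes} and $K^T=0$, the energies through $\cS_2$,
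$\cF_1$ and $\cF_2$ add up to $E$. If $|p\pm q|\le Ce_\pm$ for both signs, then also
$|p|\le CP^T$, and so \eqref{stokes} is at most $2CE$ in absolute value. It remains
to check this condition for the two currents. We have
\begin{align*}
P^k\pm Q^k&=\pm k\big((\pa_t\phi\mp\phi')^2-w|\ns\phi|^2\big),\\
P\pm Q&=\pm f\Big((\pa_t\psi\mp\psi')^2-w|\ns\psi|^2-\frac Mrw\psi^2\Big)
-3Mw\psi(\pa_t\psi\mp\psi').
\end{align*}
The first line is $\lesssim\sup|k|\,e_\pm(\phi)$ in absolute value. In the second,
use $\pa_t\psi\mp\psi'=r(\pa_t\phi\mp\phi')\mp r^2w\phi$, $|f|\le1$ and $r^2w\le1$ to
get
\[
|P\pm Q|\lesssim e_\pm(\phi)+r^2w\phi^2 .
\]
For $\Phi$ in place of $\phi$, the last term is at most $e_\pm(\Phi)$, by
\eqref{sphere}.
\end{proof}

\section{The estimates}\label{estsec}

The quantity estimated in~\cite{note} is
\begin{multline*}
I(\cR)=\int_\cR\bigg(\frac1{r^3}(\pa_{r^*}\phi)^2
+\frac{(r-3M)^2}{r}|\nabb^2\phi|^2\\
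+\frac{r^3}{(1-\mu)(|r^*|+1)^4}|\nabb\phi|^2
+\frac1{r^4}(\pa_t\phi)^2\bigg)d\mathrm{Vol}_g .
\end{multline*}
Put $\rho=(1+|r^*|)^{-1}$ and
$B=\int_{\cS_1\cap\{r^*\le0\}}\rho^3|\ns\phi|^2$.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $M$, such that for every solution $\phi$
of \eqref{wave} and every trapezoid $\cR$ which meets $\{r\ge3M\}$,
\begin{equation}\label{est}
I(\cR)\le C\int_{\cS_1}\Big(J^T_\mu(\phi)+\sum_iJ^T_\mu(\Omega_i\phi)\Big)n^\mu
\,d\mathrm{Vol}_{\cS_1}.
\end{equation}
More generally, \eqref{est} holds with $C=C(M,A)$ whenever $\cR$ meets
$\{r^*\ge-A\}$, where $A\ge0$. For all trapezoids, whatever their position,
\begin{equation}\label{estB}
I(\cR)\lesssim E(\phi)+E(\Phi)+B .
\end{equation}
\end{theorem}

Estimate \eqref{est} is that of \cite[Theorem 6.1]{note}, with $\epsilon=0$ in the
error term $\epsilon\int_{\cF_1}J^Y_\mu(\phi)n^\mu$ allowed there. Here $Y$ is the
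red-shift vector field of~\cite{red}.

\begin{proof}
Inserting the volume form and using \eqref{sphere}, we have
\begin{equation}\label{I}
I(\cR)=\int_\cR\Big(rw(\phi')^2+rwf^2|\ns^2\phi|^2+r^3\rho^4|\Phi|^2
+w(\pa_t\phi)^2\Big).
\end{equation}

\emph{Angular derivatives.} Propositions~\ref{control} and~\ref{boundary} give
\begin{equation}\label{ang}
\int_\cR rw\big(f^2|\ns\Phi|^2+|\Phi|^2\big)\lesssim E(\Phi).
\end{equation}
This bounds the second term of \eqref{I}. It also bounds the third term in
$r^*\ge0$, where $r^3\rho^4\lesssim r^{-1}\lesssim rw$.

\emph{Radial and time derivatives.} Take $k=-1-\mu$ in \eqref{Kk}. Then $k'=2Mw$
and $|(kw)'|\lesssim rw$, so
\[
4rw(\phi')^2+2Mw(\pa_t\phi)^2\le K^k(\phi)+C(M)\,rw|\Phi|^2 .
\]
By Proposition~\ref{boundary} and \eqref{ang}, the first and fourth terms of
\eqref{I} are $\lesssim E(\phi)+E(\Phi)$.

\emph{The weight at the horizon.} It remains to bound the third term on
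$\cR_-=\cR\cap\{r^*\le0\}$. Take now $k=0$ for $r^*\ge0$ and $k'=f^2\rho^2$ for
$r^*\le0$. Then $k$ is $C^1$, $-1\le k\le0$ and $kw'\le0$, so that
$(kw)'\le f^2w$. Hence \eqref{Kk}, Proposition~\ref{boundary} and \eqref{ang} give
\begin{equation}\label{hor}
\int_{\cR_-}f^2\rho^2\big(|\pa_t\Phi|^2+|\Phi'|^2\big)
\le\int_\cR\big(K^k(\Phi)+f^2w|\ns\Phi|^2\big)\lesssim E(\Phi).
\end{equation}
Let $h=f^2\rho^3|\Phi|^2$ for $r^*\le0$, and $h=0$ for $r^*\ge0$. This is a $C^1$
function. In $r^*\le0$ we have $\rho'=\rho^2$ and $|f|\le\frac12$, whence
\begin{align*}
h'-\pa_th&=(3f^2\rho^4+6Mfw\rho^3)|\Phi|^2+2f^2\rho^3\,\Phi\cdot(\Phi'-\pa_t\Phi)\\
&\ge2f^2\rho^4|\Phi|^2-3Mw|\Phi|^2-f^2\rho^2|\Phi'-\pa_t\Phi|^2 .
\end{align*}
On the other hand, \eqref{stokes} with $(p,q)=(-h,h)$ gives
$\int_\cR(h'-\pa_th)\le\int_{\cS_1}h\le B$. With \eqref{ang} and \eqref{hor} we
obtain $\int_{\cR_-}f^2\rho^4|\Phi|^2\lesssim E(\Phi)+B$. Since
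$r^3\rho^4\lesssim f^2\rho^4+rw$ in $r^*\le0$, one more use of \eqref{ang} proves
\eqref{estB}.

\emph{The term $B$.} Suppose that $\cR$, and therefore $\cS_1$, meets
$\{r^*\ge-A\}$. We show that $B\le C(M,A)E(\Phi)$, which gives \eqref{est}. By
\eqref{sphere},
\[
\int_{\cS_1}\big(|\Phi'|^2+(1-\mu)|\Phi|^2\big)\lesssim E(\Phi).
\]
If $r^*\ge-A-1$ throughout $\cS_1$, then $1-\mu$ is bounded below there and we are
done. Otherwise $\cS_1$ contains the range $-A-1\le r^*\le-A$, and on some sphere in
this range $\int_{\mathbb S^2}|\Phi|^2\le C(M,A)E(\Phi)$. Integrating $\Phi'$ from
that sphere and using the Cauchy--Schwarz inequality, we get
$\int_{\mathbb S^2}|\Phi|^2\le C(M,A)\rho^{-1}E(\Phi)$ on every sphere of $\cS_1$.
The claim follows, because $\rho^2$ is integrable in $r^*$.
\end{proof}

The other two estimates of \cite[Section 6]{note} are now immediate.

\begin{corollary}
We have
\[
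I(\mathcal D)\lesssim\int_{\{t=0\}}
\Big(J^T_\mu(\phi)+\sum_iJ^T_\mu(\Omega_i\phi)\Big)n^\mu\,d\mathrm{Vol}_{\{t=0\}},
\]
and, for every trapezoid,
\[
I(\cR)\lesssim\int_{\cS_1}
\Big(J^{T+Y}_\mu(\phi)+\sum_iJ^T_\mu(\Omega_i\phi)\Big)n^\mu\,d\mathrm{Vol}_{\cS_1}.
\]
\end{corollary}

\begin{proof}
For the first estimate, exhaust $\{t\ge0\}$ by trapezoids in \eqref{est}, and then
reverse time. For the second, we need only that
\[
Y=\frac{y_1(r)}{1-\mu}(\pa_t-\pa_{r^*})+y_2(r)(\pa_t+\pa_{r^*}),
\]
where $y_1,y_2\ge0$ and $y_1$ is bounded below by a positive constant near $r=2M$.
The flux density of $J^Y(\phi)$ through $\cS_1$ is then
$\frac12\big(\frac{y_1}{1-\mu}e_++y_2e_-\big)\ge\frac12y_1|\ns\phi|^2$. Thus the
$J^{T+Y}$-energy of $\phi$ controls both $E(\phi)$ and $B$, and \eqref{estB} applies.
\end{proof}

\section{Comments}\label{comments}

The statement of \cite[Theorem 6.1]{note} does not restrict the position of $\cR$.
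The dependence of $C$ on $A$ cannot be removed, however, whatever multiple of the
flux of $J^Y$ through $\cF_1$ is added to \eqref{est}. To see this, let $A$ be large
and take $t_1=0$, $t_2=1$, $r_1^*=-2A^5-2$, $r_2^*=-A$. Fix a smooth $\chi$ equal to
$0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, and prescribe
\[
\phi=\chi(r^*/A^5)\,(r-M)\cos\theta,\qquad\pa_t\phi=0\qquad\text{at }t=0 .
\]
The function $(r-M)\cos\theta$ is a static solution of \eqref{wave}. By finite speed
of propagation, $\phi$ coincides with it on $\cR\cap\{r^*\ge-A-1\}$, and $\phi$
vanishes near $\cF_1$. Thus $I(\cR)\gtrsim A^{-4}$ and the flux through $\cF_1$ is
zero, while $E(\phi)+E(\Phi)\lesssim A^{-5}+e^{-A/2M}$.

The current $(P,Q)$ can also be applied to $\phi$ itself. Multiplying \eqref{psieq}
by $2\pa_t\psi$ gives a conserved current with null fluxes
$(\pa_t\psi\mp\psi')^2+w|\ns\psi|^2+\mu w\psi^2$, and these dominate $|P\pm Q|$.
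Proposition~\ref{squares}, the bound $f^2+1-\mu\gtrsim1$ and the argument of
Proposition~\ref{boundary} then give
\[
\int_\cR w\Big((\psi')^2+\frac{f^2}r|\ns\psi|^2+\frac{\psi^2}{r^2}\Big)
\lesssim\int_{\cS_1}\big((\pa_t\psi)^2+(\psi')^2+w|\ns\psi|^2+\mu w\psi^2\big).
\]
For our regions, this contains the uncommuted estimate to which
\cite[Theorem 1]{hmv} is reduced.

Finally, the proof of Proposition~\ref{squares} uses only \eqref{psieq} and
\eqref{rules}. On Schwarzschild--de Sitter, take $w=r^{-2}-2Mr^{-3}-\Lambda/3$ and
$r'=r^2w$, and keep $\mu=2M/r$. Then \eqref{rules} is unchanged, and \eqref{psieq}
is the conformal wave equation $\Box_g\phi=\frac23\Lambda\phi$. The identity and the
last estimate therefore hold for that equation, between the two horizons, for all
$0<9\Lambda M^2<1$. This includes the spherical mean, which is excluded in
\cite[Theorem 4]{hmv}.

\end{document}
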